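\documentclass[reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We characterize the second countable, locally compact groups whose Fourier algebra contains every Fourier-Stieltjes function vanishing at infinity. A non-compact group has this property if and only if it has a random non-compact closed subgroup $H$ such that every irreducible representation outside the discrete series has non-zero $H$-fixed vectors with positive probability. No type I assumption is made. For Lie groups, among others, countably many subgroups suffice.

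The main step is a Howe-Moore theorem for all groups whose reduced dual has a dense set of isolated points. We also answer two questions of Knudby, on direct products and on compact extensions.
\end{abstract}

\title{Fourier Algebras and Non-compact Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The coefficients of the unitary representations of a locally compact group $G$ form the Fourier-Stieltjes algebra $B(G)$, and those of the left regular representation $\lambda$ form the Fourier algebra $A(G)$. Both algebras are due to Eymard \cite{Ey}. Put $B_0(G)=B(G)\cap C_0(G)$. The inclusion $A(G)\subseteq B_0(G)$ is the general form of the Riemann-Lebesgue lemma, and this paper is about its converse.

\begin{que}[{\cite[Question~1]{K1}}]\label{q1}
Which locally compact groups $G$ satisfy
\begin{align}\label{eq:q1}
A(G)=B_0(G)\,?
\end{align}
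\end{que}

Compact groups satisfy \eqref{eq:q1}. The integers do not (Menchoff \cite{Me}), and neither does any non-compact abelian group (Hewitt and Zuckerman \cite{HZ}). Khalil \cite{Kh} found the first non-compact example, the $ax+b$ group.

Fig\`a-Talamanca \cite{FT} and Baggett and Taylor \cite{BT2} found a general necessary condition: for second countable $G$, \eqref{eq:q1} forces $\lambda$ to be a direct sum of irreducible representations. This condition is not sufficient \cite{BT1}, even for unimodular groups \cite{K2}.

Knudby found a general sufficient condition \cite[Theorem~4]{K1}. A second countable group of type I satisfies \eqref{eq:q1} if all its irreducible representations outside $\lambda$ are trivial on one and the same non-compact closed subgroup. He applied this to minimal parabolic subgroups in real rank one. In \cite{K2} he showed that the condition is not necessary, and he generalized it.

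We give a condition that is both necessary and sufficient, and thereby answer Question~\ref{q1} for second countable groups. It shows that fixed vectors of non-compact subgroups are the only possible reason for \eqref{eq:q1}. The closed subgroups of $G$ carry the Chabauty topology.

\begin{thm}\label{thm:main}
For a non-compact, second countable, locally compact group $G$ the following are equivalent.
\begin{enumerate}
\item $A(G)=B_0(G)$.
\item Every unitary representation of $G$ in which all non-zero vectors have compact stabilizers is contained in a multiple of $\lambda$.
\item There is a Borel probability measure $m$ on the set of non-compact closed subgroups of $G$ such that every irreducible unitary representation $\pi$ of $G$ either is contained in $\lambda$ or satisfies
$$
m(\{H\mid \pi\text{ has a non-zero $H$-fixed vector}\})>0.
$$
\end{enumerate}
\end{thm}

When $m$ is a point mass, the implication from (3) to (1) gives Knudby's theorem without the type I hypothesis. The substance of Theorem~\ref{thm:main} is the opposite direction, where subgroups have to be produced from an equality between function spaces.

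Call a representation \emph{mixing} if its coefficients vanish at infinity. A vector with non-compact stabilizer is the crudest obstruction to mixing, and already for $\Z$ there are others. We show that under \eqref{eq:q1} there are no others. Let $\hat G$ be the unitary dual and $\hat G_r$ the reduced dual of $G$.

\begin{thm}\label{thm:HM}
Let $G$ be a second countable, locally compact group.
\begin{enumerate}
\item If $A(G)=B_0(G)$, then the isolated points of $\hat G_r$ are dense in $\hat G_r$.
\item If the isolated points of $\hat G_r$ are dense, then a unitary representation of $G$ is mixing if and only if all its non-zero vectors have compact stabilizers.
\end{enumerate}
\end{thm}

Part (2) is a relative of the theorem of Howe and Moore \cite{HM}. Such theorems are usually proved from the structure of the group, for instance from its Lie algebra \cite{Ad} or from an action on a building \cite{Ci}. Here the topology of the dual replaces structure theory.

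For large classes of groups we can remove the randomness from Theorem~\ref{thm:main}.

\begin{thm}\label{thm:countable}
Let $G$ be a non-compact, second countable, locally compact group with one of the following properties.
\begin{enumerate}
\item[(a)] $G$ is a Lie group, or $G$ is almost connected.
\item[(b)] $G$ has an open normal subgroup of polynomial growth.
\item[(c)] Every irreducible subrepresentation of $\lambda$ is an isolated point of $\hat G$.
\end{enumerate}
Then $A(G)=B_0(G)$ if and only if there are countably many non-compact closed subgroups $H_i$ with open normalizers such that every irreducible unitary representation not contained in $\lambda$ has a non-zero vector fixed by some $H_i$.
\end{thm}

If $G$ is connected, the $H_i$ are normal, so every irreducible representation outside $\lambda$ is trivial on one of them. Finally, in \cite{K2} it is suspected that \eqref{eq:q1} is preserved by direct products, and also by extensions with compact kernel.

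\begin{thm}\label{thm:permanence}
\mbox{}
\begin{enumerate}
\item If two second countable, locally compact groups satisfy \eqref{eq:q1}, then so does their direct product.
\item There is a connected Lie group $G$ with a central circle subgroup $K$ such that $G/K$ satisfies \eqref{eq:q1} and $G$ does not.
\end{enumerate}
\end{thm}

Two ideas are borrowed from earlier work. The averaging in Lemma~\ref{lem:average} and the exhaustion in Section~\ref{sec:main} are modelled on the treatment of sets of extended uniqueness by Kechris and Louveau \cite[Chapter~VIII]{KL}, in particular on their proof of a theorem of Debs and Saint Raymond \cite{DS}. Mautner's lemma for sequences (Lemma~\ref{lem:mautner}) is standard, see \cite{Ad}, and Chabauty limits of conjugates are used for a similar purpose in \cite{Ci}. The main new point is Proposition~\ref{prop:limit}, which shows that the subgroup to which Mautner's lemma applies is never compact.

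Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:HM}, \ref{thm:main} and~\ref{thm:countable} are proved in Sections~\ref{sec:HM}, \ref{sec:main} and~\ref{sec:countable}, and Theorem~\ref{thm:permanence} in Section~\ref{sec:permanence}. Section~\ref{sec:concluding} gives some consequences, examples and open questions.

\section{Positive definite functions and fixed vectors}\label{sec:prelim}

From now on $G$ is second countable and locally compact, with left Haar measure $dx$ and modular function $\Delta$. Representations are unitary and strongly continuous. The right regular representation is $\rho(g)\xi(x)=\Delta(g)^{1/2}\xi(xg)$. Our reference for $C^*$-algebras is \cite{Di}.

Let $P(G)$ be the set of continuous positive definite functions $\phi$ with $\phi(e)=1$, and write $\phi(g)=\la\pi_\phi(g)v_\phi,v_\phi\ra$ with $v_\phi$ cyclic. With the topology of locally uniform convergence, $P(G)$ is separable and metrizable and has a basis of convex open sets. By Raikov's theorem \cite[13.5.2]{Di} it is the state space of $C^*(G)$ with the weak$^*$ topology. We put
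$$
R(\phi)=\limsup_{g\to\infty}|\phi(g)|,
$$
with $R=0$ if $G$ is compact. The function $R$ is convex, and it is $1$-Lipschitz for the uniform norm.

States and representations extend normally to $W^*(G)=C^*(G)^{**}$. Let $r\in W^*(G)$ be the central projection supporting $\lambda$. A representation $\pi$ is contained in a multiple of $\lambda$ exactly when $\pi(r)=1$, and $\phi\in P(G)$ lies in $A(G)$ exactly when $\phi(r)=1$. The space $B_0(G)$ is spanned by $P(G)\cap C_0(G)$ (see \cite[Section~2]{K2}). So \eqref{eq:q1} holds if and only if every mixing representation is contained in a multiple of $\lambda$.

Since $\lambda$ is mixing, $\pi(r)$ annihilates every vector with non-compact stabilizer. In particular,
\begin{align}\label{eq:singular}
\pi_\phi(r)=0\quad\text{if $\phi=1$ on a non-compact closed subgroup.}
\end{align}

The Chabauty space $\Sub(G)$ of closed subgroups is compact and metrizable. We have $H_n\to H$ if and only if every $h\in H$ is a limit of elements $h_n\in H_n$ and every compact set disjoint from $H$ is eventually disjoint from $H_n$. The compact subgroups form an $F_\sigma$ set. For $H\in\Sub(G)$ let $p_H\in W^*(G)$ be the projection onto the $H$-fixed vectors.

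\begin{lem}\label{lem:usc}
\mbox{}
\begin{enumerate}
\item The function $(H,\phi)\mapsto\phi(p_H)$ is upper semicontinuous on $\Sub(G)\times P(G)$.
\item If $q$ is a minimal projection of $W^*(G)$, then $\phi\mapsto\phi(q)$ is upper semicontinuous on $P(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The vector $\pi(p_H)v$ is the point of least norm in the closed convex hull of $\pi(H)v$. Hence
\begin{align}\label{eq:inf}
\phi(p_H)=\inf\sum_{i,j}t_it_j\phi(h_i^{-1}h_j),
\end{align}
the infimum being over finite families $h_i\in H$, $t_i\geq0$ with $\sum t_i=1$. If $H_n\to H$, each $h_i$ is a limit of elements of $H_n$, and (1) follows.

(2) There are an irreducible representation $\pi_0$ and a unit vector $v_0$ such that, for $a\in W^*(G)$, we have $qa=0$ if and only if $\pi_0(a)^*v_0=0$. Let $J=\{a\in C^*(G)\mid qa=0\}$. It suffices to show that $\phi(q)=\inf_{a\in J}\phi((1-a)^*(1-a))$. In other words, for every representation $\pi$ and vector $v$, the distance from $v$ to $\pi(J)v$ should be $\|\pi(q)v\|$.

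The distance is at least $\|\pi(q)v\|$ because $qJ=0$. For the other inequality we show that $\pi(1-q)v$ lies in the closure of $\pi(J)v$. Let $w\perp\pi(J)v$. By Kadison's transitivity theorem, $a\mapsto\pi_0(a)^*v_0$ maps $C^*(G)$ onto the space of $\pi_0$, and its kernel is $J$. By the open mapping theorem there is $w_0$ with $\la\pi(a)v,w\ra=\la w_0,\pi_0(a)^*v_0\ra$ for $a\in C^*(G)$. This extends to $W^*(G)$ by normality, and $a=1-q$ gives $w\perp\pi(1-q)v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:HM}}\label{sec:HM}

Suppose first that $G$ satisfies \eqref{eq:q1}. By \cite[Theorem~2.1]{BT2}, $\lambda$ is a direct sum of irreducible representations. As $L^2(G)$ is separable, $r$ is the supremum of an increasing sequence $(r_n)$ of finite sums of orthogonal minimal projections. By Lemma~\ref{lem:usc} the functions $\phi\mapsto\phi(r_n)$ are upper semicontinuous.

\begin{lem}\label{lem:average}
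Suppose $A(G)=B_0(G)$. Let $Q\subseteq P(G)$ be a non-empty convex set such that $\{\phi\in Q\mid R(\phi)<\epsilon\}$ is dense in $Q$ for every $\epsilon>0$. Then there is $n$ such that $\{\phi\in Q\mid\phi(r_n)=0\}$ is not dense in $Q$.
\end{lem}
\begin{proof}
Assume the contrary. For all $n$ and $\delta>0$ the set $\{\psi\in Q\mid\psi(r_n)<\delta\}$ is then open and dense in $Q$. So the convex set
$$
D(n,\delta)=\{\psi\in Q\mid R(\psi)<\delta,\ \psi(r_n)<\delta\}
$$
is dense in $Q$. We claim that, given $\phi\in Q$ and a convex open neighbourhood $W$ of $\phi$, there is $\psi\in D(n,\delta)\cap W$ with
\begin{align}\label{eq:step}
\|\psi-\phi\|_\infty\leq R(\phi)+3\delta.
\end{align}

Choose a compact set $C_0$ outside which $|\phi|<R(\phi)+\delta$. Inductively choose $\psi_j\in D(n,\delta)\cap W$ with $|\psi_j-\phi|<\delta$ on $C_{j-1}$, and then a compact set $C_j\supseteq C_{j-1}$ outside which $|\psi_j|<\delta$. A given $g\in G$ lies in $C_j\setminus C_{j-1}$ for at most one $j$, and for every other $j$ we have $|\psi_j(g)-\phi(g)|<R(\phi)+2\delta$. So the average of $\psi_1,\dots,\psi_k$ satisfies \eqref{eq:step} once $2/k<\delta$.

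Start with any $\phi_0\in Q$ and $W_0=P(G)$. Using the claim repeatedly, we find $\phi_n\in D(n,2^{-n})$ and closed neighbourhoods $W_n\subseteq W_{n-1}$ of $\phi_n$ in $P(G)$ such that
$$
\|\phi_n-\phi_{n-1}\|_\infty\leq5\cdot2^{-n},\qquad \psi(r_n)<2^{-n}\ \text{ for all }\psi\in W_n.
$$
The $\phi_n$ converge uniformly to some $\phi\in\bigcap_nW_n$. Then $R(\phi)=0$ and $\phi(r)=\lim_n\phi(r_n)=0$. Thus $\phi\in B_0(G)\setminus A(G)$, a contradiction.
\end{proof}

Call an ideal \emph{elementary} if it is isomorphic to the algebra of compact operators on a non-zero Hilbert space. For a separable $C^*$-algebra, the isolated points of the spectrum correspond to the elementary ideals \cite[3.2.2, 4.7.3]{Di}.

\begin{proof}[Proof of Theorem~\ref{thm:HM} (1)]
We must show that every non-zero closed ideal $I$ of $C_r^*(G)$ contains an elementary ideal. By unique extension of states, the state space of $I$ is affinely homeomorphic to a convex subset $Q$ of $P(G)$. Let $\sigma$ be the direct sum of one copy of each irreducible subrepresentation of $\lambda$ that does not vanish on $I$. Then $\sigma$ is faithful and non-degenerate on $I$, and each $\sigma(r_n)$ has finite rank.

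Let $Q_n\subseteq Q$ be the convex hull of the states given by unit vectors in $\ker\sigma(r_n)$. Every $\phi\in Q_n$ has $R(\phi)=0$ and $\phi(r_n)=0$. By Lemma~\ref{lem:average}, some $Q_n$ is not dense in $Q$. The Hahn-Banach theorem gives $\omega\in Q$, a self-adjoint $a\in I$ and $t\in\R$ such that
$$
\la\sigma(a)\xi,\xi\ra\leq t<\omega(a)\qquad\text{for all unit vectors }\xi\in\ker\sigma(r_n).
$$
The spectral subspace of $\sigma(a)$ for $(t,\infty)$ meets $\ker\sigma(r_n)$ only in $0$, so it is finite dimensional. Hence $b=(a-t)_+$ is a non-zero multiplier of $I$, and $\sigma(bI)$ contains non-zero operators of finite rank. The elements of $I$ with compact image under $\sigma$ therefore form a non-zero ideal. Like every $C^*$-algebra of compact operators, it is a direct sum of elementary ideals.
\end{proof}

For the rest of this section we assume only that the isolated points of $\hat G_r$ are dense. We regard $C_r^*(G)$ as acting on $L^2(G)$, and we let $\mc K$ be the closed span of its elementary ideals. The assumption says that $\mc K$ is essential: if $a\in C_r^*(G)$ and $\mc Ka=0$, then $a=0$.

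Let $P_\infty$ be the set of pointwise non-negative $\phi\in P(G)$ that define states of $C_r^*(G)$ vanishing on $\mc K$. Let $\mc X$ be the set of $H\in\Sub(G)$ with the following property: for every compact $C\subseteq G\setminus H$, some $\phi\in P_\infty$ vanishes on $C$. A closed subgroup containing a member of $\mc X$ is again in $\mc X$.

\begin{lem}\label{lem:X}
The set $\mc X$ is closed in $\Sub(G)$, and all its members are non-compact.
\end{lem}
\begin{proof}
If $H_n\to H$, a compact set disjoint from $H$ is disjoint from some $H_n$. So $\mc X$ is closed.

Suppose $H\in\mc X$ is compact. Choose $\phi_j\in P_\infty$ that vanish on any given compact subset of $G\setminus H$ for large $j$. Fix a compact neighbourhood $W$ of $H$ and put $c_j=\int_W\phi_j>0$. If $k\in C_c(G)$ is constant on $H$, then $c_j^{-1}\int k\phi_j\to k(e)$. Indeed, $\phi_j\geq0$, and within the union of $W$ and the support of $k$ the functions $\phi_j$ are eventually supported in any given neighbourhood of $H$.

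Let $f\in C_c(G)$ be non-zero and right $H$-invariant, and consider the positive functionals
$$
\omega_j(a)=c_j^{-1}\phi_j(\lambda(f)^*a\lambda(f)),\qquad a\in C_r^*(G).
$$
For $h\in C_c(G)$ the functions $f^**f$ and $f^**h*f$ are constant on $H$, with values $\|f\|_2^2$ and $\la\lambda(h)f,f\ra$. So the norms $\|\omega_j\|$ are bounded, and $\omega_j(a)\to\la af,f\ra$ for all $a\in C_r^*(G)$. Each $\omega_j$ vanishes on $\mc K$, and hence $af=0$ for all $a\in\mc K$. Then $a\lambda(f)h=(af)*h=0$ for $h\in C_c(G)$. Thus $\mc K\lambda(f)=0$, although $\mc K$ is essential and $\lambda(f)\neq0$.
\end{proof}

To produce members of $\mc X$ we need a compactness statement.

\begin{lem}\label{lem:compact}
Let $a\in\mc K$, $b\in C_c(G)$, $c>0$ and $F=\{x\in G\mid\Delta(x)\leq c\}$. Then $1_F\rho(b)a$ is a compact operator on $L^2(G)$.
\end{lem}
\begin{proof}
For $k\in C_c(G)$ put $T_k\xi(x)=\la\xi,\lambda(x)k\ra$. Then $T_k=\rho(\bar k\Delta^{-1/2})$. In particular $T_k$ is bounded, and $\rho(b)=T_k$ for a suitable $k$.

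We may assume that $a$ lies in a single elementary ideal $I$, corresponding to $\pi\in\hat G_r$. On the closure $\mc L$ of $IL^2(G)$ the representation $\lambda$ is a multiple of $\pi$, and $a$ and $a^*$ vanish on $\mc L^\perp$. Realize $\pi$ on an invariant subspace $\mc H_\pi\subseteq L^2(G)$. By linearity and density we may assume that $\pi(a)^*=\la\,\cdot\,,v\ra v'$, where $v$ is the projection to $\mc H_\pi$ of some $f\in C_c(G)$. For $w\in\mc H_\pi$ we have
\begin{align}\label{eq:admissible}
\int_G|\la w,\pi(x)v\ra|^2\,dx=\|T_fw\|^2\leq\|T_f\|^2\|w\|^2.
\end{align}
Let $(k_i)$ be the components of the projection of $k$ to $\mc L\simeq\bigoplus_i\mc H_\pi$. Since $T_ka\xi(x)=\la\xi,a^*\lambda(x)k\ra$, the square of the Hilbert-Schmidt norm of $1_FT_ka$ is
\begin{align*}
\int_F\|a^*\lambda(x)k\|^2\,dx
&\leq c\int_G\|a^*\lambda(x)k\|^2\Delta(x)^{-1}\,dx
=c\int_G\|a^*\lambda(x)^{-1}k\|^2\,dx\\
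&=c\|v'\|^2\sum_i\int_G|\la k_i,\pi(x)v\ra|^2\,dx.
\end{align*}
This is finite by \eqref{eq:admissible}.
\end{proof}

\begin{prop}\label{prop:limit}
Let $g_n\to\infty$ in $G$ with $\Delta(g_n)\leq1$. After passing to a subsequence, the set
$$
M=\{h\in G\mid g_nu_ng_n^{-1}\to h\text{ for some sequence }u_n\to e\}
$$
is a closed subgroup belonging to $\mc X$. In particular it is not compact.
\end{prop}
\begin{proof}
Pass to a subsequence along which the groups $\Gamma_n=\{(g_nug_n^{-1},u)\mid u\in G\}$ converge in $\Sub(G\times G)$ to a group $\Gamma$. Then $M=\{h\mid(h,e)\in\Gamma\}$, which is a closed subgroup.

Let $C\subseteq G\setminus M$ be compact. As $C\times\{e\}$ misses $\Gamma$, there is a compact symmetric neighbourhood $V$ of $e$ such that $VCV\times V^2$ misses $\Gamma$. It then misses $\Gamma_n$ for large $n$, which gives
\begin{align}\label{eq:miss}
C\cap Vg_nV^2g_n^{-1}V=\emptyset.
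\end{align}
Choose a non-zero continuous $f\geq0$ supported in $V$, and put
$$
\xi_n=f*\lambda(g_n)f,\qquad\eta_n=\xi_n/\|\xi_n\|_2.
$$
The function $\eta_n$ is non-negative and supported in $Vg_nV$. Hence $\eta_n\to0$ weakly, and all $\eta_n$ are supported in one set $F$ of the form in Lemma~\ref{lem:compact}.

We claim that
\begin{align}\label{eq:equi}
\sup_n\|\lambda(g)\eta_n-\eta_n\|\to0,\qquad\sup_n\|\rho(g)\eta_n-\eta_n\|\to0\qquad\text{as }g\to e.
\end{align}
For $g\in V$ the function $\lambda(g)f-f$ is supported in $V^2$, and its uniform norm $\epsilon(g)$ tends to $0$ as $g\to e$. By compactness $1_{V^2}\leq\sum_ic_i\lambda(s_i)f$ for finitely many $c_i>0$ and $s_i\in G$. Convolving on the right with $\lambda(g_n)f\geq0$ gives the pointwise bound
$$
|\lambda(g)\xi_n-\xi_n|\leq\epsilon(g)\sum_ic_i\lambda(s_i)\xi_n.
$$
This proves the first half of \eqref{eq:equi}. The second half follows in the same way, using right translates of $f$ and the identity $\rho(g)\xi_n=f*\lambda(g_n)\rho(g)f$.

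Let $a\in\mc K$. For $b\in C_c(G)$ the operator $a\rho(b)1_F$ is compact, by Lemma~\ref{lem:compact} applied to its adjoint. So $\|a\rho(b)\eta_n\|\to0$. By \eqref{eq:equi} we can make $\sup_n\|\rho(b)\eta_n-\eta_n\|$ arbitrarily small. Hence $\|a\eta_n\|\to0$.

The functions $\phi_n(g)=\la\lambda(g)\eta_n,\eta_n\ra$ are non-negative, and they are equicontinuous by \eqref{eq:equi}. A subsequence therefore converges in $P(G)$, and by the last paragraph its limit $\phi$ lies in $P_\infty$. As $\phi_n$ is supported in $Vg_nV^2g_n^{-1}V$, \eqref{eq:miss} shows that $\phi$ vanishes on $C$. Thus $M\in\mc X$.
\end{proof}

\begin{lem}[Mautner]\label{lem:mautner}
Let $\pi$ be a representation of $G$. Suppose $\pi(g_n)v\to w$ weakly, $u_n\to e$ and $h_n=g_nu_ng_n^{-1}\to h$. Then $\pi(h)w=w$.
\end{lem}
\begin{proof}
Take weak limits in $\pi(h_n)\pi(g_n)v=\pi(g_n)\pi(u_n)v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HM} (2)]
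Stabilizers of non-zero vectors in a mixing representation are compact. For the converse we may assume that $G$ is not compact. We prove that
\begin{align}\label{eq:R}
R(\phi)^2\leq\max_{H\in\mc X}\phi(p_H)\qquad\text{for all }\phi\in P(G).
\end{align}
This suffices, as the members of $\mc X$ are non-compact. The maximum exists by Lemmas~\ref{lem:usc} and~\ref{lem:X}.

Choose $g_n\to\infty$ with $|\phi(g_n)|\to R(\phi)$. Since $|\phi(g^{-1})|=|\phi(g)|$, we can arrange $\Delta(g_n)\leq1$. Pass to a subsequence along which $\pi_\phi(g_n)v_\phi$ has a weak limit $w$, and then to a subsequence as in Proposition~\ref{prop:limit}. By Lemma~\ref{lem:mautner} the group $M\in\mc X$ fixes $w$. Since $\|w\|\leq1$,
\[
R(\phi)=|\la w,v_\phi\ra|\leq\|\pi_\phi(p_M)v_\phi\|=\phi(p_M)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If (1) holds, the representations in (2) are mixing by Theorem~\ref{thm:HM}, so (2) holds. Conversely, (2) applies to every mixing representation and so implies (1).

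\begin{proof}[Proof that (1) implies (3)]
Let $S\subseteq P(G)$ be the set of pure states $\phi$ for which $\pi_\phi$ is not contained in $\lambda$. Since $r$ is central, $\phi(r)=0$ for $\phi\in S$. Call $S'\subseteq S$ \emph{covered} if there is a probability measure $m$ on $\mc X$ such that
$$
\int_{\mc X}\phi(p_H)\,dm(H)>0\qquad\text{for all }\phi\in S'.
$$
It suffices to show that $S$ is covered. A countable union of covered sets is covered, as one sees by taking a convex combination of the measures.

Let $O$ be the union of all open $W\subseteq P(G)$ for which $W\cap S$ is covered. Countably many of these have the same union, so $O\cap S$ is covered. Suppose that $S_0=S\setminus O$ is not empty, and let $Q$ be its convex hull.

Let $W$ be a convex open set meeting $S_0$, and let $Q_W\subseteq Q\cap W$ be the convex hull of $W\cap S_0$. The set $W\cap S_0$ is not covered, for otherwise $W\cap S$ would be covered and $W\subseteq O$. Hence
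$$
\inf_{\phi\in Q_W}\int_{\mc X}\phi(p_H)\,dm(H)=0
$$
for every probability measure $m$ on $\mc X$. These measures form a compact convex set. The integral is affine in $\phi$, and it is affine and upper semicontinuous in $m$ by Lemma~\ref{lem:usc}. Under these conditions the minimax theorem \cite{Fan} allows us to interchange $\max_m$ and $\inf_\phi$. We obtain
$$
\inf_{\phi\in Q_W}\ \max_{H\in\mc X}\phi(p_H)=0.
$$
By \eqref{eq:R}, $Q\cap W$ contains states with arbitrarily small $R$.

It follows that for every $\epsilon>0$ the closure of the convex set $\{\phi\in Q\mid R(\phi)<\epsilon\}$ contains $S_0$, and hence $Q$. But $\phi(r)=0$ for all $\phi\in Q$. This contradicts Lemma~\ref{lem:average}. So $S\subseteq O$, and $S$ is covered.
\end{proof}

\begin{proof}[Proof that (3) implies (1)]
Let $\phi\in P(G)\cap C_0(G)$. By Choquet's theorem there is a Borel probability measure $\nu$ on the pure states with $\phi(g)=\int\psi(g)\,d\nu(\psi)$ for all $g$. For every non-compact closed subgroup $H$, formula \eqref{eq:inf} gives
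$$
\int\psi(p_H)\,d\nu(\psi)\leq\phi(p_H)=0.
$$
Let $D\subseteq G$ be countable and dense. By Lemma~\ref{lem:usc} we may apply Fubini's theorem. It shows that $\nu$-almost every $\psi$ satisfies, for $m$-almost every $H$,
$$
\|\pi_\psi(p_H)\pi_\psi(g)v_\psi\|^2=\psi(p_{g^{-1}Hg})=0\qquad\text{for all }g\in D,
$$
that is, $\pi_\psi(p_H)=0$. By (3), $\nu$-almost every $\psi$ lies in $A(G)$.

The Banach space $A(G)$ is separable, and its closed balls meet $P(G)\cap A(G)$ in relatively weak$^*$ closed sets. So $\psi\mapsto\psi$ is Bochner integrable as a map into $A(G)$. Its integral is $\phi$, and hence $\phi\in A(G)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:countable}}\label{sec:countable}

The condition in Theorem~\ref{thm:countable} is sufficient by Theorem~\ref{thm:main}, applied to an atomic measure. We assume throughout this section that $A(G)=B_0(G)$ and prove necessity.

By a \emph{stabilizer} we mean the stabilizer of a unit vector in some representation of $G$. Open subgroups are stabilizers. So are arbitrary intersections of stabilizers: reduce to a countable intersection and take a direct sum. A \emph{minimal stabilizer} is a minimal element among the non-compact stabilizers. These will be the groups $H_i$.

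\begin{lem}\label{lem:powers}
Let $Z$ be a non-compact stabilizer. Then $G/Z$ has an invariant measure, and $L^2(G/Z)$ is weakly contained in a representation $\tau$ which is generated by $Z$-fixed vectors and satisfies $\tau(r)=0$.
\end{lem}
\begin{proof}
Let $Z$ be the stabilizer of $v_\phi$, and put $\psi=(1+\operatorname{Re}\phi)/2\in P(G)$. Then $0\leq\psi\leq1$, $\psi$ is $Z$-bi-invariant, and $\psi^{-1}(1)=Z$. Let $\tau=\bigoplus_n\pi_{\psi^n}$. By \eqref{eq:singular}, $\tau(r)=0$.

Fix $k\in C_c(G)$ with $k\geq0$ and $k(e)>0$, and normalize $\mu_n=c_n\psi(x)^n\,dx$ by $\mu_n(k)=1$. On a compact set $C$ disjoint from $Z$ we have $\psi\leq s<1$, while $\psi>(1+s)/2$ near $e$. So $\mu_n(C)\to0$. Every compact set is covered by such a $C$ and finitely many left $Z$-translates of $\{k>k(e)/2\}$, so the $\mu_n$ are locally bounded. Every vague limit point is a left $Z$-invariant measure on $Z$ giving $k$ the integral $1$. Hence $\mu_n$ converges vaguely to a left Haar measure $dz$ of $Z$.

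Right translation by $z\in Z$ scales each $\mu_n$ as it scales $dx$. So the modular function of $Z$ is $\Delta|_Z$, and $G/Z$ has an invariant measure. Write $f^Z(xZ)=\int_Zf(xz)\,dz$, and let $\sigma$ be the representation on $L^2(G/Z)$. For $f,h\in C_c(G)$,
$$
\la\sigma(h)f^Z,f^Z\ra=\int_Z(f^**h*f)(z)\,dz=\lim_n\mu_n(f^**h*f).
$$
As functions of $h$, the terms on the right are positive vector functionals of $\tau$, and their norms $\mu_n(f^**f)$ are bounded. So $\sigma$ is weakly contained in $\tau$.
\end{proof}

\begin{lem}\label{lem:minimal}
\mbox{}
\begin{enumerate}
\item Every non-compact stabilizer contains a minimal stabilizer.
\item Let $Z,Z'$ be minimal stabilizers. Suppose $a_nz_nb_n\in Z'$, where $z_n\to\infty$ in $Z$, $a_n\to a$ and $b_n\to b$. Then $Z'=aZa^{-1}$ or $Z'=b^{-1}Zb$.
\item If $Z$ is a minimal stabilizer and $L^2(G/Z)$ is not mixing, then $Z$ has open normalizer.
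\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:mautner} with $v=w$, a stabilizer containing a sequence $(g_n)$ contains every limit of $g_nu_ng_n^{-1}$ with $u_n\to e$. We use this repeatedly.

(1) By Proposition~\ref{prop:limit}, every non-compact stabilizer contains a member of $\mc X$ and so lies in $\mc X$. A chain of closed subgroups, directed downwards, converges in $\Sub(G)$ to its intersection. By Lemma~\ref{lem:X} the intersection of a chain of non-compact stabilizers is thus non-compact, and Zorn's lemma applies.

(2) Put $z_n'=a_nz_nb_n$. Suppose first that $\Delta(z_n)\leq1$ along a subsequence, and let $M\subseteq Z$ be given by Proposition~\ref{prop:limit}. If $h=\lim z_nu_nz_n^{-1}\in M$ with $u_n\to e$, then
$$
aha^{-1}=\lim z_n'(b_n^{-1}u_nb_n)(z_n')^{-1}\in Z'.
$$
So $Z'\cap aZa^{-1}$ is a non-compact stabilizer, and by minimality it equals both groups. In the other case apply this to $b_n^{-1}z_n^{-1}a_n^{-1}$.

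(3) Let $\sigma$ be the representation on $L^2(G/Z)$. Some coefficient of two compactly supported functions does not vanish at infinity, and it is supported in $CZC$ for a compact set $C$. So there are $z_n\to\infty$ in $Z$ such that $\sigma(z_n)$ has a non-zero weak limit $T$. Passing to a subsequence and to inverses if necessary, we may assume $\Delta(z_n)\leq1$. The group $M\subseteq Z$ of Proposition~\ref{prop:limit} fixes a non-zero vector $\xi$ in the range of $T$. The stabilizer of $\xi$ meets $Z$ in a non-compact stabilizer, so $Z$ fixes $\xi$.

Thus $|\xi|^2$ is the density of a finite $Z$-invariant measure on $G/Z$. Let $gZ$ be in its support, and let $V$ be a neighbourhood of $e$. The set of $z\in Z$ with $zgVZ\cap gVZ\neq\emptyset$ is not relatively compact, since otherwise $gVZ$ would have infinitely many disjoint $Z$-translates. Letting $V$ shrink, we find $z_n\to\infty$ in $Z$ and $v_n,v_n'\to e$ with $(gv_n')z_n(gv_n)^{-1}\in Z$. By (2), $g$ normalizes $Z$. The normalizer therefore has positive Haar measure, and so it is open.
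\end{proof}

\begin{prop}\label{prop:count}
Only countably many minimal stabilizers have open normalizer.
\end{prop}
\begin{proof}
A subgroup with open normalizer has countably many conjugates. So if the statement fails, there is an uncountable family of pairwise non-conjugate minimal stabilizers $Z$ with open normalizers $N_Z$. For each of them take a compactly supported element of $P(N_Z/Z)$, lift it to $N_Z$ and extend it by zero. This gives $\phi_Z\in P(G)$ that equals $1$ on $Z$ and is supported in $C_ZZ$ for some compact $C_Z$. By \eqref{eq:singular}, $\phi_Z(r)=0$.

By Lemma~\ref{lem:minimal}~(2), the supports of any two of these functions have compact intersection. So they are distinct, and the average of any $k$ of them has $R\leq1/k$. Being uncountable, the set of all $\phi_Z$ has a non-empty subset $S$ without isolated points. Every convex open set meeting $S$ contains such averages of members of $S$ for all $k$. The convex hull of $S$ now contradicts Lemma~\ref{lem:average}.
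\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:minimal}~(1), every irreducible representation not contained in $\lambda$ has a non-zero vector fixed by a minimal stabilizer. In view of Lemma~\ref{lem:minimal}~(3) and Proposition~\ref{prop:count}, it suffices to show that the representation $\sigma$ on $L^2(G/Z)$ is not mixing when $Z$ is a minimal stabilizer. Let $\psi$ and $\tau$ be as in the proof of Lemma~\ref{lem:powers}.

(a) Let $G$ be a Lie group. We use a connectedness argument familiar from the van Dantzig-van der Waerden theorem on isometry groups. The function $1-\psi$ on the manifold $G/Z$ is $Z$-invariant and vanishes only at $eZ$. Take a compact neighbourhood $B$ of $eZ$ and $\epsilon>0$ with $1-\psi\geq\epsilon$ on the boundary of $B$. The component of $eZ$ in $\{1-\psi<\epsilon\}$ is open, $Z$-invariant and contained in $B$. Its indicator function is a $Z$-fixed vector, so $\sigma$ is not mixing.

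If $G$ is almost connected, we deduce the theorem from the Lie case. There are compact normal subgroups $K_j$ decreasing to $\{e\}$ such that the $G/K_j$ are Lie groups. These quotients satisfy \eqref{eq:q1}, by \cite[Section~5]{K2}, and every irreducible representation of $G$ factors through one of them. Take the preimages in $G$ of the subgroups obtained for all the $G/K_j$.

(b) Let $G_1$ be the open normal subgroup. It contains every group $M$ from Proposition~\ref{prop:limit}. So $Z\cap G_1$ is a non-compact stabilizer, and $Z\subseteq G_1$. Extension by zero shows that $G_1$ satisfies \eqref{eq:q1}, and $L^2(G_1/Z)$ is a subrepresentation of $\sigma|_{G_1}$. We may therefore assume that $G=G_1$.

Groups of polynomial growth are $*$-regular \cite{BLSV}. This means that if the kernel of $\sigma$ in $L^1(G)$ is contained in that of $\tau$, then $\tau$ is weakly contained in $\sigma$. (Compare the use of $L^1$-kernels in \cite{Bo}.) Let $f\in L^1(G)$ with $\sigma(f)=0$. Then $(f*k)^Z=0$ almost everywhere for all $k\in C_c(G)$. If $v$ is a $Z$-fixed vector of $\tau$, the functions $\la\tau(\cdot)v,w\ra$ are bounded functions on $G/Z$, and so $\tau(f*k)v=0$. Hence $\tau(f)=0$.

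Thus $\sigma$ and $\tau$ have the same kernel in $C^*(G)$. Let $Q$ be the set of states vanishing on it. The convex combinations of vector states of $\sigma$ are dense in $Q$, and so are those of $\tau$ \cite[3.4.1]{Di}. The latter vanish on $r$. By Lemma~\ref{lem:average}, $\sigma$ is not mixing.

(c) If $\sigma$ were mixing, it would contain an irreducible subrepresentation $\pi$ of $\lambda$. As $\pi$ is weakly contained in $\tau$, the elementary ideal of $C^*(G)$ corresponding to $\pi$ is not annihilated by $\tau$. So $\pi$ is contained in $\tau$, contrary to $\tau(r)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:permanence}}\label{sec:permanence}

\begin{proof}[Proof of (1)]
Suppose $G_1$ and $G_2$ satisfy \eqref{eq:q1}, and let $\sigma$ be a mixing representation of $G_1\times G_2$. Its restriction to $G_1$ is contained in a multiple of $\lambda_{G_1}$, so by \cite[Theorem~2.1]{BT2} it is a direct sum of irreducible representations. The group $G_2$ preserves the isotypic components. Hence $\sigma(g_1,g_2)=\bigoplus_i\pi_i(g_1)\otimes\tau_i(g_2)$, where $\pi_i\subseteq\lambda_{G_1}$ and the $\tau_i$ are representations of $G_2$. Each $\tau_i$ is mixing and therefore contained in a multiple of $\lambda_{G_2}$. So $\sigma$ is contained in a multiple of $\lambda_{G_1}\otimes\lambda_{G_2}$.
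\end{proof}

\begin{proof}[Proof of (2)]
Let $L\subseteq\SL_2(\R)$ consist of the upper triangular matrices with positive diagonal. By \cite[Theorem~2]{K1} the group $\R^2\rtimes L$ satisfies \eqref{eq:q1}. Let $N$ be the reduced Heisenberg group, a central extension of $\R^2$ by a circle $K$, and put $G=N\rtimes L$. Then $G/K=\R^2\rtimes L$.

Since $L$ is simply connected, the metaplectic representation extends the Schr\"odinger representation of $N$ to an irreducible representation $\sigma$ of $G$ on $L^2(\R)$. We use the standard formulas in \cite[Chapters~1 and~4]{Fo}. Let $\gamma(t)=2^{1/4}e^{-\pi t^2}$, and let $\bar g$ be the affine map of $\R^2$ defined by $g\in G$. Moyal's identity and the covariance of the Wigner distribution give
$$
|\la\sigma(g)\gamma,\gamma\ra|^2=4\int_{\R^2}e^{-2\pi|\bar g^{-1}x|^2}e^{-2\pi|x|^2}\,dx.
$$
If $g_n\to\infty$, the norms of the affine maps $\bar g_n^{-1}$ tend to infinity. After division by these norms, a subsequence converges to a non-zero affine map. Along it $|\bar g_n^{-1}x|\to\infty$ for almost every $x$, so the integral tends to $0$. As $\gamma$ is cyclic, $\sigma$ is mixing (compare \cite{HM}).

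On the other hand, the orthogonality relations on $N$ give
$$
\int_N|\la\sigma(nl)\xi,\eta\ra|^2\,dn=\|\xi\|^2\|\eta\|^2\qquad\text{for all }l\in L.
$$
The Haar measure of $G$ is $dn\,dl$, and $L$ is not compact. So no non-zero coefficient of $\sigma$ is square integrable. By the computation \eqref{eq:admissible}, $\sigma$ is not contained in $\lambda$, and $A(G)\neq B_0(G)$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Proposition~\ref{prop:limit} is a necessary condition for \eqref{eq:q1} that involves only the topological group. Here are some of its consequences. The last one recovers a theorem of Taylor \cite{Ta}.

\begin{cor}
Let $G$ be a non-compact, second countable, locally compact group with $A(G)=B_0(G)$. Then every continuous homomorphism with compact kernel from $G$ to a metrizable group is proper. The intersection of the open normal subgroups of $G$ is non-compact, and $G$ has no compact conjugation invariant neighbourhood of $e$.
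\end{cor}
\begin{proof}
If a continuous homomorphism $\theta$ is not proper, there are $g_n\to\infty$ with $\theta(g_n)$ convergent, and we may assume $\Delta(g_n)\leq1$. The non-compact group $M$ of Proposition~\ref{prop:limit} then lies in $\ker\theta$. For the other statements, note that every such $M$ lies in every closed invariant neighbourhood of $e$.
\end{proof}

Groups satisfying \eqref{eq:q1} need not be of type I. Let $N=\C^2\times\C^2\times\R$ be the Heisenberg group with product
$$
(x,y,s)(x',y',s')=(x+x',\,y+y',\,s+s'+\operatorname{Re}\la x,y'\ra).
$$
Let $t\in\R$ act by $(x,y,s)\mapsto(U_tx,e^tU_ty,e^ts)$, where $U_t=\operatorname{diag}(e^{it},e^{i\sqrt2t})$, and put $G=N\rtimes\R$. By the imprimitivity and Stone-von Neumann theorems, exactly two irreducible representations of $G$ are non-trivial on the centre of $N$, and both occur in $\lambda$. So $G$ satisfies \eqref{eq:q1} by Theorem~\ref{thm:main}. But its quotient $\C^2\rtimes\R$ is the Mautner group, which is not of type I.

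For disconnected groups, having a fixed vector cannot be replaced by being trivial on the subgroup. Let $E$ be the $ax+b$ group, and let $\Z/2$ exchange the factors of $E\times E$. The group $(E\times E)\rtimes\Z/2$ satisfies \eqref{eq:q1}, since its subgroup of index two does. If $\pi$ is an infinite dimensional irreducible representation of $E$, the representation induced from $\pi\otimes1$ is irreducible and faithful, but it is not mixing.

We leave two questions open. We do not know whether the measure $m$ in Theorem~\ref{thm:main} can be taken atomic for every group. By Section~\ref{sec:countable}, this would follow if $L^2(G/Z)$ were never mixing for a minimal stabilizer $Z$. Nor do we know whether \eqref{eq:q1} implies that $G$ is amenable.

\begin{thebibliography}{99}

\bibitem{Ad} S.~Adams, \emph{Decay to zero of matrix coefficients at Adjoint infinity}, arXiv:math/0606203.

\bibitem{BT1} L.~Baggett and K.~Taylor, \emph{Groups with completely reducible regular representation}, Proc. Amer. Math. Soc. \textbf{72} (1978), 593--600.

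\bibitem{BT2} L.~Baggett and K.~Taylor, \emph{A sufficient condition for the complete reducibility of the regular representation}, J. Funct. Anal. \textbf{34} (1979), 250--265.

\bibitem{Bo} J.~Boidol, \emph{A Galois-correspondence for general locally compact groups}, Pacific J. Math. \textbf{120} (1985), no.~2.

\bibitem{BLSV} J.~Boidol, H.~Leptin, J.~Sch\"urman and D.~Vahle, \emph{R\"aume primitiver Ideale von Gruppenalgebren}, Math. Ann. \textbf{236} (1978), 1--13.

\bibitem{Ci} C.~Ciobotaru, \emph{Strong transitivity, Moufang's condition and the Howe--Moore property}, arXiv:2011.12921.

\bibitem{DS} G.~Debs and J.~Saint Raymond, \emph{Ensembles bor\'eliens d'unicit\'e et d'unicit\'e au sens large}, Ann. Inst. Fourier \textbf{37} (1987), no.~3, 217--239.

\bibitem{Di} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{Ey} P.~Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

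\bibitem{Fan} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem{FT} A.~Fig\`a-Talamanca, \emph{Positive definite functions which vanish at infinity}, Pacific J. Math. \textbf{69} (1977), 355--363.

\bibitem{Fo} G.~B.~Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{HZ} E.~Hewitt and H.~S.~Zuckerman, \emph{Singular measures with absolutely continuous convolution squares}, Proc. Cambridge Philos. Soc. \textbf{62} (1966), 399--420.

\bibitem{HM} R.~E.~Howe and C.~C.~Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.

\bibitem{KL} A.~S.~Kechris and A.~Louveau, \emph{Descriptive set theory and the structure of sets of uniqueness}, London Math. Soc. Lecture Note Ser. 128, Cambridge University Press, 1987.

\bibitem{Kh} I.~Khalil, \emph{Sur l'analyse harmonique du groupe affine de la droite}, Studia Math. \textbf{51} (1974), 139--167.

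\bibitem{K1} S.~Knudby, \emph{Fourier algebras of parabolic subgroups}, arXiv:1311.5400.

\bibitem{K2} S.~Knudby, \emph{Groups whose Fourier algebra and Rajchman algebra coincide}, arXiv:1609.02870.

\bibitem{Me} D.~Menchoff, \emph{Sur l'unicit\'e du d\'eveloppement trigonom\'etrique}, C. R. Acad. Sci. Paris \textbf{163} (1916), 433--436.

\bibitem{Ta} K.~F.~Taylor, \emph{Geometry of the Fourier algebras and locally compact groups with atomic unitary representations}, Math. Ann. \textbf{262} (1983), 183--190.

\end{thebibliography}

\end{document}
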